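\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,left=35mm,right=35mm,top=20mm,bottom=25mm]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}_N}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\EE}{E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Positivity of the membrane model in dimensions 2 and 3:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchholz, Deuschel, Kurt and Schweiger determined the exponential order of the probability that the membrane model on a box in $\Z^2$ or $\Z^3$ is positive up to a given distance from the boundary. We give a short proof of their theorem from first principles. It needs neither the regularity theory for the Green's function nor any Gaussian correlation or comparison inequality. For positivity on the whole box the same proof gives the surface order rate in every dimension $n\ge2$.
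\end{abstract}
{\footnotesize{\bf 2020 Mathematics Subject Classification.} 60G15, 60G60, 82B41}

\section{Introduction}

The membrane model is a Gaussian random interface whose energy is the squared norm of its discrete Laplacian. A basic question about any interface is how likely it is to stay above a hard wall, since this is the first step in the study of entropic repulsion. For the gradient model see \cite{BDZ,Deuschel}, and for the membrane model in dimensions $n\ge4$ see \cite{Sakagawa03,Kurt07,Kurt09}. The membrane model is the harder of the two, because the maximum principle and the FKG inequality are not available.

In dimensions $2$ and $3$, Sakagawa \cite{Sakagawa16} treated walls that cover a small macroscopic region in the interior. Buchholz, Deuschel, Kurt and Schweiger \cite{BDKS} then obtained matching bounds for walls that come arbitrarily close to the boundary. Their proof rests on the pointwise Green's function estimates of M\"uller and Schweiger \cite{MS}. These are derived by a compactness argument from the regularity theory of the continuous Bilaplacian near faces, edges and corners. The purpose of this note is to prove the theorem of \cite{BDKS} directly.

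\subsection{Main results}
For $N\in\N=\{1,2,\ldots\}$ let $V_N=[-N,N]^n\cap\Z^n$, and let $\HH$ be the space of real functions on $\Z^n$ that vanish outside $V_N$. The membrane model is the probability measure
\begin{align}
\PP_N(\mathrm{d}\psi)=\frac1{Z_N}\exp\Big(-\frac12\sum_{x\in\Z^n}|\Delta\psi_x|^2\Big)\prod_{x\in V_N}\ud\psi_x
\end{align}
on $\HH$. For $D\subset V_N$ we write $\Omega_{D,+}=\{\psi\colon\psi_x\ge0\ \forall x\in D\}$.

\begin{theorem}[{\cite[Theorem 1.1]{BDKS}}]\label{t:main}
For $n\in\{2,3\}$ there exist $c,C>0$ such that
\begin{align}
e^{-C\frac{N^{n-1}}{(L+1)^{n-1}}}\le\PP_N(\Omega_{V_{N-L},+})\le e^{-c\frac{N^{n-1}}{(L+1)^{n-1}}}
\end{align}
for all $N\in\N$ and all integers $0\le L\le N$.
\end{theorem}

This covers every $L$ for which the wall is not empty. If $L$ is proportional to $N$ the probability stays bounded away from zero, while for $L=0$ its logarithm has the order of the surface area. The authors of \cite{BDKS} expected the latter to hold for all $n\ge2$. Our proof confirms this for the membrane model, see Remark \ref{r:alldim}.

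Section \ref{s:prelim} contains the one analytic estimate that we need. The lower bound is proved in Section \ref{s:lower} and the upper bound in Section \ref{s:upper}.

\subsection{Relation to the earlier proof}
Besides \cite{MS}, the proof in \cite{BDKS} uses Dudley's inequality and the Gaussian correlation inequality (the case due to Khatri and \v Sid\'ak suffices) for the lower bound. Its upper bound, which goes back to \cite{Schweiger}, uses decay of correlations and a comparison lemma of Li and Shao. Three observations let us do without these tools.

\begin{itemize}
\item Within distance $r$ of a face of the box, $\psi$ \emph{equals} its own second difference with step $r$ in the outward direction. All the variance bounds then follow from Parseval's identity.
\item For the lower bound we need not estimate the probability that $|\psi|$ stays below a fixed barrier. We let the field choose its own barrier from a countable family, and sum over the choices.
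\item For the upper bound we use that the $\ell^1$-norm of a nonnegative function is a linear functional. Positivity therefore forces a single centred Gaussian variable to exceed a large sum of independent positive variables. No decay of correlations is needed.
\end{itemize}

From \cite{BDKS} we keep the cover by cubes whose size is comparable to their distance from the boundary, the use of chaining on each cube, and the shift of a symmetric event. Our chaining is the dyadic argument from Kolmogorov's continuity criterion. Rounding to integers and paying for the number of outcomes is familiar from the partial colouring method in discrepancy theory \cite{Beck,Spencer}. Playing independent local fluctuations against the Gaussian tail of a spatial average is a standard strategy for the gradient model \cite{BDZ,Deuschel}.

\subsection{Notation}
We set $\Delta u(x)=\sum_{j=1}^n(u(x+e_j)-2u(x)+u(x-e_j))$. The scalar product and norm of $\ell^2(\Z^n)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\hat u(k)=\sum_xu(x)e^{-ik\cdot x}$ for $k\in[-\pi,\pi]^n$. The distance to the complement of $V_N$ is $d_N(x)=\max(N+1-|x|_\infty,0)$. We abbreviate
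\[
\ell=L+1,\qquad\text{so that}\qquad V_{N-L}=\{x\in\Z^n\colon d_N(x)\ge\ell\}.
\]
A set is \emph{$r$-close to a face} if it lies in one of the $2n$ half-spaces $\{\pm x_j>N-r\}$. The positive constants $c,C$ depend only on $n$ and may differ at each occurrence. Unless stated otherwise, $n\ge2$ is arbitrary.

\section{Preliminaries}\label{s:prelim}
By definition, $\psi$ is a standard Gaussian vector in $\HH$ for the scalar product $(\Delta u,\Delta v)$. Hence, for $u,v\in\HH$ and $g\colon\Z^n\to\R$,
\begin{align}
\EE_N\big[(\Delta\psi,\Delta u)(\Delta\psi,\Delta v)\big]&=(\Delta u,\Delta v),\label{e:cov}\\
\EE_N(\psi,g)^2&=\max_{w\in\HH\setminus\{0\}}\frac{(w,g)^2}{\|\Delta w\|^2}.\label{e:dual}
\end{align}

\begin{lemma}\label{l:var}
Let $r\in\N$. If the support of $g$ is finite and $r$-close to a face, then
\begin{align}\label{e:var}
\EE_N(\psi,g)^2\le C\int_{[-\pi,\pi]^n}\min(r,|k|^{-1})^4\,|\hat g(k)|^2\ud k\le Cr^4\|g\|^2.
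\end{align}
\end{lemma}
\begin{proof}
By symmetry we may assume that $g$ is supported in $\{x_1>N-r\}$. On this half-space every $w\in\HH$ coincides with
\[
v(x)=w(x)-2w(x+re_1)+w(x+2re_1),
\]
because the last two terms vanish. Thus $(w,g)=(v,g)$. We have
\[
|\hat v|=|1-e^{irk_1}|^2|\hat w|\le\min(r|k|,2)^2|\hat w|,\qquad
|\widehat{\Delta w}|=\sum_{j=1}^n4\sin^2(k_j/2)\,|\hat w|\ge c|k|^2|\hat w|,
\]
and so $|\hat v|\le C\min(r,|k|^{-1})^2|\widehat{\Delta w}|$. Parseval's identity and the Cauchy--Schwarz inequality now bound $(v,g)^2$ by $C\|\Delta w\|^2$ times the integral in \eqref{e:var}. By \eqref{e:dual} this is the first inequality. The second is again Parseval's identity.
\end{proof}

Both halves of the proof use the same bump functions. Fix a smooth $\eta\colon\R^n\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]^n$ and $0$ outside $[-\frac12,\frac12]^n$. The \emph{bump} with centre $z\in\R^n$ and scale $r\in\N$ is
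\[
b(x)=r^{2-\frac n2}\,\eta\Big(\frac{x-z}r\Big),\qquad x\in\Z^n.
\]
The functions $b$, $\Delta b$ and $\Delta^2b$ vanish for $|x-z|_\infty>3r$. A finite difference is an average of the corresponding derivative, so
\begin{align}\label{e:bump}
|\Delta b|\le Cr^{-\frac n2},\qquad\|\Delta b\|\le C,\qquad|\Delta^2b|\le Cr^{-2-\frac n2}.
\end{align}

\section{Lower bounds}\label{s:lower}
We first show that on a cube near a face the field is typically no higher than a bump of the same scale. We then cover $V_{N-L}$ by bumps, and lift the field by an integer multiple of each.

\subsection{Local size of the field}
\begin{lemma}\label{l:local}
Let $n\in\{2,3\}$ and $r\in\N$. If a box $Q\subset\Z^n$ has at most $r$ points per side and is $r$-close to a face, then
\begin{align}
\EE_N\max_{x\in Q}\psi_x^2\le Cr^{4-n}.
\end{align}
\end{lemma}
\begin{proof}
For $x,y\in Q$ apply Lemma \ref{l:var} to $g=\delta_x$ and to $g=\delta_x-\delta_y$. In the first case $|\hat g|=1$, and in the second $|\hat g(k)|^2\le\min(2,|k||x-y|)^2\le4(|k||x-y|)^{1/2}$. For $s\in\{0,\frac12\}$ we have $n+s<4$, so scaling gives $\int_{\R^n}\min(r,|k|^{-1})^4|k|^s\ud k\le Cr^{4-n-s}$. Therefore
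\begin{align}\label{e:incr}
\EE_N\psi_x^2\le Cr^{4-n},\qquad\EE_N(\psi_x-\psi_y)^2\le Cr^{4-n}\Big(\frac{|x-y|}r\Big)^{1/2}.
\end{align}
Let $z$ be the corner of $Q$ with the smallest coordinates, and choose the integer $J$ with $r\le2^J<2r$. The sets $T_j=Q\cap(z+2^{J-j}\Z^n)$ increase from $T_0=\{z\}$ to $T_J=Q$, and $|T_j|\le2^{nj}$. For $j\ge1$, rounding down maps each $x\in T_j$ to some $x'\in T_{j-1}$ with $|x-x'|\le C2^{-j}r$. Let $M_j$ be the $L^{16}(\PP_N)$-norm of $\max_{T_j}|\psi|$. The $L^{16}$-norm of a centred Gaussian variable is a fixed multiple of its standard deviation. Hence \eqref{e:incr} gives $M_0\le Cr^{2-\frac n2}$ and
\[
M_j-M_{j-1}\le\Big(\sum_{x\in T_j}\EE_N|\psi_x-\psi_{x'}|^{16}\Big)^{\frac1{16}}\le C\,2^{\frac{nj}{16}-\frac j4}\,r^{2-\frac n2}.
\]
Since $n<4$, summing over $j$ yields $M_J\le Cr^{2-\frac n2}$.
\end{proof}

\subsection{Covering by bumps}\label{ss:cover}
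For each $r\in\{\ell,2\ell,4\ell,\ldots\}$ tile $\R^n$ by a grid of closed cubes of side $r/2$, and keep those that meet $W_r=\{x\in\Z^n\colon r\le d_N(x)<2r\}$. The set $W_r$ is empty for $r>2N$, and it lies in $2n$ slabs of size $r\times2N\times\dots\times2N$. So we keep at most $C(N/r)^{n-1}$ cubes for each $r$, and their total number is
\begin{align}\label{e:count}
m\le C(N/\ell)^{n-1}.
\end{align}
For the $i$-th cube let $r_i$ be its value of $r$, let $Q_i$ be its set of lattice points, and let $b_i$ be the bump of scale $r_i$ with the same centre. Then the $Q_i$ cover $V_{N-L}$, and $b_i=r_i^{2-n/2}$ on $Q_i$. Moreover, $Q_i$ has at most $3r_i$ points per side and is $3r_i$-close to a face.

\begin{lemma}\label{l:energy}
For every $a\in\R^m$ the function $f_a=\sum_ia_ib_i$ lies in $\HH$, and $\|\Delta f_a\|^2\le C|a|^2$.
\end{lemma}
\begin{proof}
If $b_i(y)\ne0$, then $|y-x|_\infty\le\frac34r_i$ for some $x\in W_{r_i}$, and so $\frac14r_i\le d_N(y)\le3r_i$. In particular $b_i\in\HH$. For a given $y$ this leaves at most four scales, and each scale has at most $3^n$ bumps that are nonzero at $y$. Consequently at most $C$ of the functions $\Delta b_i$ are nonzero at any point. The Cauchy--Schwarz inequality and \eqref{e:bump} give $\|\Delta f_a\|^2\le C\sum_ia_i^2\|\Delta b_i\|^2\le C|a|^2$.
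\end{proof}

\subsection{Change of measure}
\begin{proof}[Proof of Theorem \ref{t:main}, lower bound]
Define a random vector $A\in\N^m$ by
\[
A_i=1+\Big\lfloor r_i^{\frac n2-2}\max_{x\in Q_i}|\psi_x|\Big\rfloor.
\]
Fix $a\in\N^m$. On the event $\{A=a\}$ we have $|\psi|\le a_ib_i\le f_a$ on each $Q_i$, and hence $\psi+f_a\in\Omega_{V_{N-L},+}$. We shift by $f_a$ and then use that $\{A=a\}$ is invariant under $\psi\mapsto-\psi$. This gives
\begin{align*}
\PP_N(\Omega_{V_{N-L},+})
&\ge e^{-\frac12\|\Delta f_a\|^2}\EE_N\big[\mathbf 1_{\{A=a\}}e^{-(\Delta f_a,\Delta\psi)}\big]\\
&=e^{-\frac12\|\Delta f_a\|^2}\EE_N\big[\mathbf 1_{\{A=a\}}\cosh(\Delta f_a,\Delta\psi)\big]
\ge e^{-C|a|^2}\PP_N(A=a),
\end{align*}
where the last step uses Lemma \ref{l:energy}. Now multiply by $e^{-|a|^2}$ and sum over $a\in\N^m$. As $\sum_ae^{-|a|^2}=(\sum_{j\ge1}e^{-j^2})^m\le1$, we obtain
\begin{align}\label{e:lower}
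\PP_N(\Omega_{V_{N-L},+})\ge\EE_Ne^{-(C+1)|A|^2}\ge e^{-(C+1)\EE_N|A|^2}
\end{align}
by Jensen's inequality. Lemma \ref{l:local} with $r=3r_i$ shows that $\EE_NA_i^2\le C$. So $\EE_N|A|^2\le Cm$, and \eqref{e:count} completes the proof.
\end{proof}

\section{Upper bounds}\label{s:upper}
Here we place disjoint bumps of scale $\ell$ along one face of the wall. The components of $\psi$ in the directions of these bumps are independent. If $\psi$ is nonnegative, their absolute values are controlled by a sum of values of $\psi$.

\begin{proof}[Proof of Theorem \ref{t:main}, upper bound]
If $N<7\ell$, the bound $\PP_N(\Omega_{V_{N-L},+})\le\PP_N(\psi_0\ge0)=\frac12$ is enough. So let $N\ge7\ell$. Then $V_{N-L}$ has at least $N$ points per side. It therefore contains
\[
m=\Big\lfloor\frac N{7\ell}\Big\rfloor^{n-1}\ge c(N/\ell)^{n-1}
\]
disjoint cubes $B_i=z_i+\{-3\ell,\ldots,3\ell\}^n$ that touch its face $\{x_1=N-L\}$. Their union $B$ is $7\ell$-close to a face. Let $b_i\in\HH$ now denote the bump with centre $z_i$ and scale $\ell$, and set
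\[
\xi_i=(\Delta\psi,\Delta b_i)=(\psi,\Delta^2b_i).
\]
The functions $\Delta b_i$ have disjoint supports. By \eqref{e:cov} the $\xi_i$ are thus independent centred Gaussian variables with variances $\|\Delta b_i\|^2\le C$. These variances are also bounded below. Indeed, \eqref{e:dual} with $w=g=b_i$ and Lemma \ref{l:var} give
\[
\|\Delta b_i\|^2\ge\frac{\|b_i\|^4}{\EE_N(\psi,b_i)^2}\ge c\,\ell^{-4}\|b_i\|^2\ge c,
\]
since $b_i=\ell^{2-n/2}$ on at least $(\ell/4)^n$ points. From $e^{-s}\le1-s+s^2$ for $s\ge0$ we deduce
\begin{align}\label{e:laplace}
\EE_Ne^{-t|\xi_i|}\le1-ct+Ct^2\le e^{-ct+Ct^2}\qquad\text{for all }t>0.
\end{align}

On $\Omega_{V_{N-L},+}$ we have $|\psi|=\psi$ on $B$. As $\Delta^2b_i$ is supported in $B_i$, the last bound in \eqref{e:bump} shows that on this event
\begin{align}\label{e:key}
\sum_{i=1}^m|\xi_i|\le S:=C\ell^{-2-\frac n2}\sum_{x\in B}\psi_x.
\end{align}
Under $\PP_N$ the variable $S$ is a centred Gaussian, and Lemma \ref{l:var} with $g=\mathbf 1_B$ yields $\EE_NS^2\le C\ell^{-n}|B|\le Cm$. By \eqref{e:key}, the Cauchy--Schwarz inequality and \eqref{e:laplace},
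\[
\PP_N(\Omega_{V_{N-L},+})^2\le\Big(\EE_Ne^{\frac t2(S-\sum_i|\xi_i|)}\Big)^2\le\EE_Ne^{tS}\prod_{i=1}^m\EE_Ne^{-t|\xi_i|}\le e^{(Ct^2-ct)m}.
\]
The choice $t=c/(2C)$ completes the proof.
\end{proof}

\begin{remark}\label{r:alldim}
The assumption $n\le3$ entered only through Lemma \ref{l:local}. So the upper bound and \eqref{e:lower} also hold for $n\ge4$. In that case $|k|^{-3}$ is integrable on $[-\pi,\pi]^n$. Since $\min(r,|k|^{-1})^4\le r|k|^{-3}$, Lemma \ref{l:var} gives $\EE_N\psi_x^2\le Cr_i$ on the box $Q_i$ of Subsection \ref{ss:cover}. Hence
\[
\EE_N\max_{x\in Q_i}\psi_x^2\le\Big(\sum_{x\in Q_i}\EE_N\psi_x^{2n}\Big)^{1/n}\le Cr_i^2,
\]
and $\EE_NA_i^2\le Cr_i^{n-2}$. For $L=0$ it follows that $\EE_N|A|^2\le C\sum_{r=1,2,4,\ldots}(N/r)^{n-1}r^{n-2}\le CN^{n-1}$. Together with Theorem \ref{t:main} this proves
\[
e^{-CN^{n-1}}\le\PP_N(\Omega_{V_N,+})\le e^{-cN^{n-1}}\qquad\text{for every }n\ge2.
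\]
\end{remark}

\begin{thebibliography}{BDKS19}
\small
\bibitem[Bec81]{Beck} J.~Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. \emph{Combinatorica} 1 (1981), 319--325.

\bibitem[BDZ95]{BDZ} E.~Bolthausen, J.-D.~Deuschel and O.~Zeitouni. Entropic repulsion of the lattice free field. \emph{Comm. Math. Phys.} 170 (1995), 417--443.

\bibitem[BDKS19]{BDKS} S.~Buchholz, J.-D.~Deuschel, N.~Kurt and F.~Schweiger. Probability to be positive for the membrane model in dimensions 2 and 3. \emph{Electron. Commun. Probab.} 24 (2019), no.~44, 1--14. arXiv:1810.05062.

\bibitem[Deu96]{Deuschel} J.-D.~Deuschel. Entropic repulsion of the lattice free field. II. The 0-boundary case. \emph{Comm. Math. Phys.} 181 (1996), 647--665.

\bibitem[Kur07]{Kurt07} N.~Kurt. Entropic repulsion for a class of Gaussian interface models in high dimensions. \emph{Stochastic Process. Appl.} 117 (2007), 23--34.

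\bibitem[Kur09]{Kurt09} N.~Kurt. Maximum and entropic repulsion for a Gaussian membrane model in the critical dimension. \emph{Ann. Probab.} 37 (2009), 687--725.

\bibitem[MS19]{MS} S.~M\"uller and F.~Schweiger. Estimates for the Green's function of the discrete bilaplacian in dimensions 2 and 3. \emph{Vietnam J. Math.} 47 (2019), 133--181. arXiv:1712.02587.

\bibitem[Sak03]{Sakagawa03} H.~Sakagawa. Entropic repulsion for a Gaussian lattice field with certain finite range interaction. \emph{J. Math. Phys.} 44 (2003), 2939--2951.

\bibitem[Sak16]{Sakagawa16} H.~Sakagawa. On the probability that Laplacian interface models stay positive in subcritical dimensions. \emph{RIMS K\^oky\^uroku Bessatsu} B59 (2016).

\bibitem[Sch16]{Schweiger} F.~Schweiger. Master's thesis, Universit\"at Bonn, 2016.

\bibitem[Spe85]{Spencer} J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} 289 (1985), 679--706.
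\end{thebibliography}

\end{document}
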